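\documentclass{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathbb F_2}
\newcommand{\s}{\mathfrak s}
\newcommand{\tn}{\mathfrak t}
\newcommand{\UU}{\mathfrak U}
\newcommand{\Pf}{\mathcal P_1}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\hlow}{\underline h_{\mathrm{top}}}
\newcommand{\halg}{h_{\mathrm{alg}}}
\newcommand{\eps}{\varepsilon}
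\newcommand{\ATt}{(\mathrm{AT}_{\mathrm{top}})}
\newcommand{\ATa}{(\mathrm{AT}_{\mathrm{alg}})}

\title{Entropy of amenable monoid actions on locally compact groups:\\ additivity and duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dikranjan, Giordano Bruno and Virili proved the Addition Theorem and the Bridge Theorem for actions of cancellative right amenable monoids on compact groups. We study both theorems on arbitrary locally compact groups.

We show that the topological entropy is additive for every continuous endomorphism of a locally compact group, which was open even for Abelian groups. For an action of a monoid $S$ the entropy depends on a F\o lner net. We prove additivity along every net when the invariant subgroup is compact, and along every connected net when $S$ is finitely generated and its group of fractions is not virtually cyclic. If $S$ is an infinite amenable group or an infinite commutative cancellative monoid, then a net along which additivity always holds exists if and only if $S$ is not a countable locally finite group.

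We prove the Bridge Theorem for all actions by continuous endomorphisms on all locally compact Abelian groups, along every F\o lner net. This yields the corresponding Addition Theorem for the algebraic entropy.
\end{abstract}

\section*{Introduction}

The topological entropy of Adler, Konheim and McAndrew~\cite{AKM} was extended to non-compact spaces by Bowen~\cite{B} and Hood~\cite{Ho}. For a continuous endomorphism $\phi$ of a locally compact group, it is the exponential rate of decay of the Haar measure of $U\cap\phi^{-1}(U)\cap\dots\cap\phi^{-n+1}(U)$, for small neighborhoods $U$ of $1$.

This description makes sense for monoid actions. Throughout, topological groups are Hausdorff and $S$ is an infinite cancellative right amenable monoid, with group of left fractions $\Gamma=S^{-1}S$. By a \emph{F\o lner net} we mean a net $\s=\{F_i\}_{i\in I}$ of finite subsets of $S$ \emph{containing $1$} such that $|F_is\setminus F_i|/|F_i|\to0$ for all $s\in S$. A \emph{right action} $\rho$ of $S$ on a locally compact group $G$ is a family of continuous endomorphisms with $\rho_1=\mathrm{id}_G$ and $\rho_{st}=\rho_t\circ\rho_s$. Its topological entropy along $\s$ is
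\[
\htop(\rho,\s)=\sup_U\limsup_{i\in I}\frac{-\log\mu\big(\bigcap_{s\in F_i}\rho_s^{-1}(U)\big)}{|F_i|},
\]
where $\mu$ is a Haar measure and $U$ runs over the compact neighborhoods of $1$ (compare \cite{DGV,V2}). The requirement $1\in F_i$ keeps these measures finite. For compact $G$ this is the usual entropy and does not depend on $\s$. For $S=\N$ and $F_n=\{0,\dots,n-1\}$ it is the Bowen--Hood entropy of an endomorphism.

A closed subgroup $H$ with $\rho_s(H)\subseteq H$ for all $s\in S$ gives actions $\rho_H$ on $H$ and $\rho_{G/H}$ on the space $G/H$ of left cosets. The \emph{Addition Theorem} is the equality
\[
\htop(\rho,\s)=\htop(\rho_H,\s)+\htop(\rho_{G/H},\s).\tag*{$\ATt$}
\]
If $H$ is not normal, the last term is defined by the same formula at the base point of $G/H$, using a quasi-invariant measure. This agrees with the usual definitions when $H$ is compact (see \S\ref{ss:entropy}).

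For compact groups, $\ATt$ goes back to Yuzvinski\u\i~\cite{Y} and Bowen~\cite{B}. It was proved for $\Z^d$ by Lind, Schmidt and Ward~\cite{LSW} and for countable amenable groups by Li~\cite{Li}, in both cases for metrizable $G$. Dikranjan, Giordano Bruno and Virili~\cite{DGV} obtained it for every $S$ and every compact $G$.

Much less is known for non-compact groups, even for one endomorphism $\phi$. The problem is posed in \cite[Question~4.3]{DSV} and \cite[Question~1.1]{GV}. Giordano Bruno and Virili~\cite{GV} solved it when $G$ is totally disconnected, $\phi(H)=H\supseteq\ker\phi$, and $H$ is normal or compact. Dikranjan, Giordano Bruno and Russo~\cite{DGR} treated further Abelian cases. They record that the general problem is open for Abelian groups too, an early proof in~\cite{P2} being incorrect.

Our first result settles this problem and contains the Addition Theorem of~\cite{DGV}. For a finite $T\subseteq S$, call a set $F\ni1$ \emph{$T$-connected} if each of its points can be reached from $1$ by right multiplications by elements of $T$ without leaving $F$.

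\medskip\noindent
{\bf Topological Addition Theorem.}
{\em Let $\rho$ be a right action of $S$ on a locally compact group $G$, let $H$ be a closed invariant subgroup, not necessarily normal, and let $\s$ be a F\o lner net. Then $\ATt$ holds in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $H$ is compact;
\item $S=\N$ and $\s$ is the sequence $\{0,\dots,n-1\}$, $n\ge1$;
\item $S$ is generated by a finite set $T$, the group $\Gamma$ is not virtually cyclic, and the members of $\s$ are $T$-connected.
\end{enumerate}
In case {\rm(c)}, $\htop(\rho,\s)$ is the minimum of $\htop(\rho,\tn)$ over all F\o lner nets $\tn$, so it does not depend on $T$ or $\s$.}

\medskip
For non-compact $H$ some condition on $\s$ is necessary (Example~\ref{ex:nets}). Call $\s$ \emph{additive} if $\ATt$ holds along $\s$ for all $G$, $\rho$ and $H$. The remaining question is which monoids have an additive net. We say that $S$ \emph{has connected F\o lner sets} if every finite subset of $S$ lies in a finite $T\subseteq S$ such that the submonoid generated by $T$ has a F\o lner sequence of $T$-connected sets. All amenable groups and all commutative cancellative monoids have this property (Lemma~\ref{l:class}).

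\medskip\noindent
{\bf Classification Theorem.}
{\em If $S$ has connected F\o lner sets, the following are equivalent:
\begin{enumerate}[\rm(1)]
\item $S$ has an additive F\o lner net;
\item $S$ has a F\o lner net along which $\ATt$ holds whenever $G$ is Abelian;
\item $S$ is not a countable locally finite group.
\end{enumerate}
Moreover, an infinite amenable group has an additive F\o lner \emph{sequence} if and only if it is finitely generated.}

\medskip
We do not classify the monoids without connected F\o lner sets. Example~\ref{ex:monoid} shows that further exceptions occur among them, so the hypothesis cannot simply be dropped.

Now let $\lambda$ be a left action of $S$ (so $\lambda_{st}=\lambda_s\circ\lambda_t$) by continuous endomorphisms of a locally compact Abelian group $X$ with Haar measure $m$. Following Peters~\cite{P2} and Virili~\cite{V1,V2}, its \emph{algebraic entropy} along $\s$ is
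\[
\halg(\lambda,\s)=\sup_K\limsup_{i\in I}\frac{\log m\big(\sum_{s\in F_i}\lambda_s(K)\big)}{|F_i|},
\]
where $K$ runs over the compact neighborhoods of $0$. The \emph{Bridge Theorem} compares it with the topological entropy of the dual right action $\lambda^\wedge$ on the Pontryagin dual $X^\wedge$. For discrete $X$ it is proved in~\cite{DGV}, after earlier work including \cite{W,P1,KL}. For non-discrete $X$ it is known for endomorphisms when $X^\wedge$ is totally disconnected~\cite{DG1}, and for actions of amenable groups (\cite{V2}; see the account in~\cite{DGV}). The case of a general endomorphism is listed as open in~\cite{DG2}.

\medskip\noindent
{\bf Bridge Theorem.}
{\em For every left action $\lambda$ of $S$ on a locally compact Abelian group and every F\o lner net $\s$, one has $\halg(\lambda,\s)=\htop(\lambda^\wedge,\s)$.}

\medskip
The next statement follows by duality. For discrete $X$ it is due to~\cite{DGV}; Bai and Liang~\cite{BL} recently gave an algebraic proof of that case for group actions.

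\medskip\noindent
{\bf Algebraic Addition Theorem.}
{\em Let $\lambda$ be a left action of $S$ on a locally compact Abelian group $X$, let $Y$ be a closed invariant subgroup and let $\s$ be a F\o lner net. If $Y$ is open or $\s$ is additive, then
\[
\halg(\lambda,\s)=\halg(\lambda_Y,\s)+\halg(\lambda_{X/Y},\s).\tag*{$\ATa$}
\]
In particular, $\ATa$ holds for every continuous endomorphism of $X$.}

\medskip
Several ideas in the proofs come from elsewhere. Case (b) adapts Bowen's method of cutting orbits into blocks \cite[Theorems~17 and~19]{B}. In cases (a) and (c) we use an inequality of Loomis--Whitney type in place of quasi-tilings. The use of such inequalities for amenable actions is studied by Downarowicz, Frej and Romagnoli~\cite{DFR}; here we apply one to the Haar measure of a tube around a set of orbits. No Ore colocalization is needed, which answers a question at the end of \cite[\S4]{DGV}. Non-compactness is controlled by cheap connected subsets of F\o lner sets, in the spirit of the theory of cost~\cite{Ga}. The proof of the Bridge Theorem follows the Fourier method of Peters, as developed in \cite{V2,DGV}. We push forward measures rather than functions, so invertibility is not needed.

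In \S\ref{s:pre} we fix notation and reduce $\ATt$ to a covering estimate. In \S\ref{s:cover} we prove this estimate for endomorphisms, for compact $H$, and for a class of actions that we call tight. In \S\ref{s:skel} we show that connected F\o lner sets force tightness, which completes the Topological Addition Theorem. The Classification Theorem is proved in \S\ref{s:class}, and the last two theorems in \S\ref{s:bridge}.

\section{Preliminary results and definitions}\label{s:pre}

We collect the facts about F\o lner nets in \S\ref{ss:folner} and define the entropy on coset spaces in \S\ref{ss:entropy}. In \S\ref{ss:weil} we compare the measures on $G$, $H$ and $G/H$.

\subsection{F\o lner nets and connected sets}\label{ss:folner}

Let $\Pf(S)$ be the family of finite subsets of $S$ containing $1$. We regard $S$ as a submonoid of $\Gamma$ (see \cite[\S1.2]{DGV}). For $T\subseteq S$, let $\langle T\rangle$ be the submonoid of $S$, and $\Gamma_T$ the subgroup of $\Gamma$, generated by $T$. Finite groups count as virtually cyclic. For finite $F,T\subseteq S$, put
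\[
\partial_TF=\bigcup_{t\in T}(F\setminus Ft).
\]
By cancellation, $F\setminus Ft$, $Ft\setminus F$ and $\{s\in F:st\notin F\}$ have the same size. Hence, along a F\o lner net, the sets
\[
\partial_TF_i,\qquad F_iT\setminus F_i,\qquad \{s\in F_i:sT\not\subseteq F_i\}
\]
have size $o(|F_i|)$. In particular $F_i$ eventually contains a translate $sT$, and so $|F_i|\to\infty$.

A subset $A\subseteq F$ is a \emph{$T$-source} of $F$ if for each $x\in F$ there are $x_0,\dots,x_n\in F$, $n\geq0$, with $x_0\in A$, $x_n=x$ and $x_j\in x_{j-1}T$. Thus $F$ is $T$-connected exactly when $\{1\}$ is a $T$-source of $F$.

\begin{lemma}\label{l:class}
If $S$ is a group, or if all its finitely generated submonoids have subexponential growth (for instance, if $S$ is commutative), then $S$ has connected F\o lner sets.
\end{lemma}
\begin{proof}
It suffices to check the F\o lner condition on generators. Let $S$ be a group and let $T\in\Pf(S)$ be symmetric. The group $\langle T\rangle$ is amenable, so for each $\delta>0$ it has a non-empty finite subset $F$ with $\sum_{t\in T}|Ft\setminus F|\le\delta|F|$. Both sides are additive over the connected components of $F$ in the right Cayley graph. So one component satisfies the inequality, and a left translate of it contains $1$.

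In the second case take any $T\in\Pf(S)$. The sets $T^n$ are $T$-connected, and $|T^{n+1}|/|T^n|\to1$ along a subsequence.
\end{proof}

\subsection{Background on the topological entropy}\label{ss:entropy}

Fix a right action $\rho$ on $G$ and a closed invariant subgroup $H$, and let $\pi\colon G\to G/H$ be the projection. Let $\UU(G)$ be the family of compact symmetric neighborhoods of $1$. For $F\in\Pf(S)$ and $A\subseteq G$, put
\[
C_F(A)=\bigcap_{s\in F}\rho_s^{-1}(A)\subseteq A.
\]
Then $C_F(A)C_F(B)\subseteq C_F(AB)$, and $C_F(U)\in\UU(G)$ for $U\in\UU(G)$. We write $N(A,B)$ for the least number of right translates $Bg$ that cover $A$.

Let $\mu$ and $\mu_H$ be \emph{right} Haar measures on $G$ and $H$. The choice of side does not affect the entropy, since the left Haar measure $A\mapsto\mu(A^{-1})$ agrees with $\mu$ on symmetric sets. Let $\eta(A)=\mu_H(A^{-1})$. By \cite[\S2.6]{Fo} there are a Radon measure $\nu$ of full support on $G/H$ and a continuous function $\theta\colon G\to(0,\infty)$ such that
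\begin{equation}\label{e:weil}
\int_{G/H}\int_Hf(xh)\,d\eta(h)\,d\nu(xH)=\int_Gf\theta\,d\mu
\end{equation}
for all continuous $f$ of compact support. Taking directed infima extends \eqref{e:weil} to characteristic functions of compact sets. Any two such measures $\nu$ differ by a continuous positive density, and $\nu$ can be taken $G$-invariant if $H$ is normal or compact.

The set $C_F(UH)$ is a union of left cosets of $H$. Its image in $G/H$ is $\bigcap_{s\in F}(\rho_{G/H})_s^{-1}(\pi(U))$. We put
\begin{equation}\label{e:quot}
\nu_F(U)=\nu\big(\pi(C_F(UH))\big),\qquad \htop(\rho_{G/H},\s)=\sup_{U\in\UU(G)}\limsup_{i\in I}\frac{-\log\nu_{F_i}(U)}{|F_i|}.
\end{equation}
This does not depend on $\nu$. We also need the lower entropy
\[
\hlow(\rho_H,\s)=\sup_{U\in\UU(G)}\liminf_{i\in I}\frac{-\log\mu_H(C_{F_i}(U)\cap H)}{|F_i|}\le\htop(\rho_H,\s).
\]
All these upper and lower limits lie in $[0,\infty]$ and increase when $U$ shrinks.

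\begin{remark}\label{r:usual}
Suppose that $H$ is normal or compact. Then the sets $V\in\UU(G)$ with $VH=HV$ form a local base, and the relations $x^{-1}y\in VH$ define a compatible uniformity on $G/H$. The Bowen ball of $xH$ determined by $F$ and $V$ is $x\pi(C_F(VH))$, whose invariant measure $\nu_F(V)$ does not depend on $x$. The packing argument of \cite[Proposition~7]{B} therefore identifies \eqref{e:quot} with the entropy defined by separated subsets of compact sets. For compact $G$, this is the entropy defined by open covers that is used in~\cite{DGV}.
\end{remark}

\begin{remark}
For other subgroups, \eqref{e:quot} cannot be replaced by the entropy defined by open covers, even if $G/H$ is compact. Let $G=\mathrm{SL}_2(\R)$, let $H$ be the upper triangular subgroup, and let $\phi(g)=aga^{-1}$ with $a=\mathrm{diag}(1/2,2)$. The differential of $\phi$ has eigenvalues $1/4,1,4$ on $G$ and $1/4,1$ on $H$, so the entropies are $\log4$ and $0$ by Bowen's formula for Lie groups~\cite{B}. But $G/H$ is a circle, and a circle homeomorphism has entropy $0$ in the sense of~\cite{AKM}.
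\end{remark}

\subsection{Reduction to a covering estimate}\label{ss:weil}

For $V\in\UU(G)$ and $F\in\Pf(S)$, consider the compact set
\[
Y_F(V)=V^2\cap C_F(VH).
\]

\begin{lemma}\label{l:weil}
For each $V\in\UU(G)$ there is $c>0$ such that, for all $F\in\Pf(S)$:
\begin{enumerate}[\rm(1)]
\item $\mu(C_F(V))\le c\,\mu_H(C_F(V^2)\cap H)\,\nu_F(V)$;
\item $\nu_F(V)\le c\,\mu(Y_F(V))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both $\theta$ and $1/\theta$ are bounded on $V^2$.

(1) Apply \eqref{e:weil} to the characteristic function of $C_F(V)$. The inner integral vanishes outside $\pi(C_F(V))\subseteq\pi(C_F(VH))$. If $x$ and $xh$ lie in $C_F(V)$, then $h$ lies in the symmetric set $C_F(V^2)\cap H$, which bounds the inner integral.

(2) Apply \eqref{e:weil} to the characteristic function of $Y_F(V)$. As $1\in F$, each coset in $\pi(C_F(VH))$ has a representative $x\in V$, and $x(V\cap H)\subseteq Y_F(V)$. So the inner integral is at least $\mu_H(V\cap H)>0$ on these cosets.
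\end{proof}

\begin{corollary}\label{c:reduce}
Let $\s$ be a F\o lner net.
\begin{enumerate}[\rm(1)]
\item $\htop(\rho,\s)\ge\hlow(\rho_H,\s)+\htop(\rho_{G/H},\s)$.
\item Let $a\geq0$. Suppose that for all $U\in\UU(G)$ and $\eps>0$ there is $V\in\UU(G)$ with
\[
\limsup_{i\in I}\frac{\log N(Y_{F_i}(V),C_{F_i}(U))}{|F_i|}\le a+\eps.
\]
Then $\htop(\rho,\s)\le a+\htop(\rho_{G/H},\s)$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), take logarithms in Lemma~\ref{l:weil}(1), use $\limsup(a_i+b_i)\ge\liminf a_i+\limsup b_i$, and let $V$ shrink. For (2), Lemma~\ref{l:weil}(2) gives $\nu_F(V)\le c\,N(Y_F(V),C_F(U))\,\mu(C_F(U))$.
\end{proof}

\section{Covering the orbits that stay close to a subgroup}\label{s:cover}

In this section we verify the hypothesis of Corollary~\ref{c:reduce}(2) in three situations. Call a set $P\subseteq G$ \emph{$(F,W)$-small} if, for each $s\in F$, the set $\rho_s(P)$ lies in some right translate of $W$. If moreover $WW^{-1}\subseteq U$, then $P\subseteq C_F(U)x$ for every $x\in P$.

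\subsection{A local estimate}

The next lemma says that, on a fixed finite set $E\subseteq S$, points close enough to $H$ have no more orbit segments than points of $H$. The size of the region considered affects only a constant.

\begin{lemma}\label{l:local}
Let $O\in\UU(G)$ and let $W\subseteq G$ be compact and non-empty. There are numbers $M_E\ge1$, for $E\in\Pf(S)$, such that:
\begin{enumerate}[\rm(1)]
\item $N\big(Wg\cap C_E(O)H,\ C_E(O^3)\big)\le M_E$ for all $g\in G$;
\item $\liminf_j(\log M_{E_j})/|E_j|\le\hlow(\rho_H,\tn)$ for every F\o lner net $\tn=\{E_j\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K=H\cap OWW^{-1}O$, a compact subset of $H$ containing $1$. Write $V=C_E(O)$ and put
\[
M_E=\frac{\mu_H((O\cap H)K)}{\mu_H(V\cap H)}.
\]
The numerator does not depend on $E$, so (2) holds.

For (1), we may assume that $Wg\cap VH\ne\emptyset$. If $vh\in Wg$ with $v\in V$ and $h\in H$, then $h\in H\cap OWg$. This set lies in $Kh_0$, where $h_0$ is any of its elements. Thus $Wg\cap VH\subseteq VKh_0$. Take a maximal family of pairwise disjoint sets $(V\cap H)k$ with $k\in K$. It has at most $M_E$ members, and the corresponding sets $V^2k$ cover $K$. So the sets $V^3kh_0\subseteq C_E(O^3)kh_0$ cover $Wg\cap VH$.
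\end{proof}

\subsection{The case of one endomorphism}

\begin{theorem}\label{t:N}
If $S=\N$ and $\s$ is the sequence $F_k=\{0,\dots,k-1\}$, then $\ATt$ holds.
\end{theorem}
\begin{proof}
Let $\phi$ be the endomorphism generating the action, and put $a=\hlow(\rho_H,\s)$. We first show that
\begin{equation}\label{e:N}
\htop(\rho,\s)=a+\htop(\rho_{G/H},\s).
\end{equation}
By Corollary~\ref{c:reduce}(1), only the upper bound is needed, and we may assume $a<\infty$.

Fix $U\in\UU(G)$ and $\eps>0$. Choose $O\in\UU(G)$ with $O^6\subseteq U$, and put $W=O^3$. By Lemma~\ref{l:local}(2) there is $n\ge1$ such that $E=\{0,\dots,n\}$ satisfies $\log M_E\le(a+\eps)n$. Let $V=C_E(O)$ and $Y=Y_{F_k}(V)$.

We claim that, for $0\le j\le\lceil k/n\rceil$, the set $Y$ is a union of at most $M_E^j$ sets that are $(\{0,\dots,jn\},W)$-small. For $j=0$ this holds because $Y\subseteq V^2\subseteq W$. Let $j<\lceil k/n\rceil$ and let $P\subseteq Y$ be one of the sets obtained at stage $j$. Since $jn\in F_k$, we have $\phi^{jn}(P)\subseteq Wg\cap VH$ for some $g$. By Lemma~\ref{l:local}(1), $P$ is a union of at most $M_E$ sets $P'$ such that $\phi^{jn}(P')\subseteq C_E(W)g'$ for some $g'$. Then $\phi^{jn+t}(P')\subseteq W\phi^t(g')$ for $0\le t\le n$, which proves the claim.

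As $WW^{-1}\subseteq U$, we get $\log N(Y,C_{F_k}(U))\le\lceil k/n\rceil(a+\eps)n$. Corollary~\ref{c:reduce}(2) now gives \eqref{e:N}. Finally, \eqref{e:N} applied to the pair $(H,H)$ in place of $(G,H)$ shows that $a=\htop(\rho_H,\s)$.
\end{proof}

\subsection{Compact subgroups and tight actions}

In the last proof, each block located the orbit at the start of the next one. For general monoids we impose a condition that locates the whole orbit roughly, at a small exponential cost.

\begin{definition}
The action $\rho$ is \emph{tight along $\s$} if for all $K\in\UU(G)$ and $\eps>0$ there is a compact $W\subseteq G$ such that, for all large $i$, the set $K$ is a union of at most $e^{\eps|F_i|}$ sets that are $(F_i,W)$-small.
\end{definition}

We use the uniform cover inequality of Bollob\'as and Thomason~\cite{BT}. The version below is Finner's generalized H\"older inequality~\cite{Fi} applied to characteristic functions.

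\begin{fact}\label{f:cover}
Let $E_1,\dots,E_n$ be non-empty subsets of a finite set $F$, with repetitions allowed, such that each point of $F$ lies in exactly $k$ of them. Let $A\subseteq G^F$ be a finite union of products of compact sets, and let $A_j$ be its projection to $G^{E_j}$. Then, for the product measures,
\[
\mu^F(A)^k\le\prod_{j=1}^n\mu^{E_j}(A_j).
\]
\end{fact}

\begin{proposition}\label{p:tight}
Suppose that $H$ is compact or that $\rho$ is tight along $\s$. Then, for every F\o lner net $\tn$,
\[
\htop(\rho,\s)\le\hlow(\rho_H,\tn)+\htop(\rho_{G/H},\s).
\]
\end{proposition}
\begin{proof}
We may assume that $a=\hlow(\rho_H,\tn)$ is finite. Fix $U\in\UU(G)$ and $\eps>0$, and make the following choices in order.
\begin{itemize}
\item Take $B\in\UU(G)$ with $B^2\subseteq U$, and rescale $\mu$ so that $\mu(B)=1$.
\item By outer regularity, take $O\in\UU(G)$ with $\mu(BO^3)\le e^\eps$.
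\item If $H$ is compact, let $W=OH$. Otherwise let $W$ be given by tightness for $K=O^2$ and $\eps$.
\item By Lemma~\ref{l:local}(2), take $E\in\Pf(S)$ with $\log M_E\le(a+\eps)|E|$, and let $V=C_E(O)$.
\end{itemize}
In both cases, if $F=F_i$ with $i$ large, then $Y_F(V)$ is a union of at most $e^{\eps|F|}$ sets that are $(F,W)$-small. Fix one such non-empty set $P\subseteq Y_F(V)$.

To each $x\in P$ attach the box $\prod_{s\in F}B\rho_s(x)\subseteq G^F$, which has measure $1$. Let $Z\subseteq P$ be a non-empty finite set whose boxes are pairwise disjoint, and let $A$ be the union of these boxes. Then $\mu^F(A)=|Z|$. The projection of $A$ to any single coordinate has measure at most $\mu(BW)$.

Let $F^\circ=\{s\in F:sE\subseteq F\}$ and take $s\in F^\circ$. We have $\rho_s(P)\subseteq Wg\cap VH$ for some $g$, so $\rho_s(P)$ is covered by at most $M_E$ sets $C_E(O^3)g'$. If $\rho_s(x)\in C_E(O^3)g'$, then
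\[
B\rho_{st}(x)=B\rho_t(\rho_s(x))\subseteq BO^3\rho_t(g')\qquad\text{for all }t\in E.
\]
Hence the projection of $A$ to $G^{sE}$ has measure at most $M_Ee^{\eps|E|}\le e^{(a+2\eps)|E|}$.

By cancellation, each set $sE$ has $|E|$ elements, and each point of $F$ lies in $sE$ for at most $|E|$ values of $s\in F^\circ$. After adding $|E||F\setminus F^\circ|$ singletons to the family $(sE)_{s\in F^\circ}$, each point is covered exactly $|E|$ times. Fact~\ref{f:cover} gives
\[
\log|Z|\le(a+2\eps)|F|+|F\setminus F^\circ|\log\mu(BW).
\]
In particular we can take $Z$ maximal. Then the box of any $x\in P$ meets the box of some $z\in Z$, so $xz^{-1}\in C_F(B^2)\subseteq C_F(U)$. Thus $N(P,C_F(U))\le|Z|$. Summing over the sets $P$, we obtain
\[
\log N(Y_F(V),C_F(U))\le(a+3\eps)|F|+|F\setminus F^\circ|\log\mu(BW).
\]
The last term is $o(|F|)$ along $\s$, and Corollary~\ref{c:reduce}(2) applies.
\end{proof}

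\begin{theorem}\label{t:tight}
If $H$ is compact or $\rho$ is tight along $\s$, then $\ATt$ holds. In the tight case, $\htop(\rho,\s)\le\htop(\rho,\tn)$ for every F\o lner net $\tn$.
\end{theorem}
\begin{proof}
Proposition~\ref{p:tight} with $\tn=\s$ and Corollary~\ref{c:reduce}(1) give
\[
\htop(\rho,\s)=\hlow(\rho_H,\s)+\htop(\rho_{G/H},\s).
\]
A subset of $H$ that is $(F,W)$-small in $G$ is $(F,H\cap WW^{-1})$-small in $H$, so tightness passes to $\rho_H$. Hence the pair $(H,H)$ also satisfies the hypothesis, and for this pair the equality reads $\htop(\rho_H,\s)=\hlow(\rho_H,\s)$. This proves $\ATt$. The last assertion follows from Proposition~\ref{p:tight} with $H=G$.
\end{proof}

\section{Skeletons and the Topological Addition Theorem}\label{s:skel}

We now give a condition on $\s$ alone that makes every action tight. It asks for a sparse set that comes close to every point of $F_i$ and is cheap to connect to $1$.

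\subsection{Skeletons of F\o lner sets}

A \emph{length function} is a map $\ell\colon S\to[0,\infty)$ such that $\ell(st)\le\ell(s)+\ell(t)$ for all $s,t$, and $\ell(u^{-1})=\ell(u)$ for all units $u$. For finite $T\subseteq S$, put $\ell(T)=\max_{t\in T}\ell(t)$. Since $S$ is cancellative, every factor of a unit is a unit.

A \emph{link} is a pair $(d,dt)$ with $d,t\in S$, and its length is $\ell(t)$. It may be traversed from $d$ to $dt$, and also backwards if $t$ is a unit. For finite sets $A\subseteq D\subseteq S$, let $w_\ell(D|A)$ be the least total length of a set of links between points of $D$ along which every point of $D$ can be reached from $A$. If there is no such set of links, let $w_\ell(D|A)=\infty$. Note that $w_\ell(D|D)=0$.

\begin{definition}
Let $F,R\in\Pf(S)$. An \emph{$(\ell,\eps,R)$-skeleton} of $F$ is a set $D\in\Pf(S)$ such that
\[
F\subseteq DR\qquad\text{and}\qquad w_\ell(D|\{1\})\le\eps|F|.
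\]
A F\o lner net is \emph{well connected} if, for every length function $\ell$ and every $\eps>0$, there is $R\in\Pf(S)$ such that $F_i$ has an $(\ell,\eps,R)$-skeleton for all large $i$.
\end{definition}

\begin{proposition}\label{p:well}
Every action is tight along a well connected F\o lner net. In particular, such a net is additive.
\end{proposition}
\begin{proof}
Fix $K\in\UU(G)$ and $\eps>0$. The function $\ell_0(t)=\log N(\rho_t(K),K)$ is subadditive. Put $\ell(t)=\max\{\ell_0(t),\ell_0(t^{-1})\}$ if $t$ is a unit, and $\ell(t)=\ell_0(t)$ otherwise. As factors of units are units, $\ell$ is a length function. Take $R$ as in the definition, and let $D$ be an $(\ell,\eps,R)$-skeleton of $F_i$.

Following an optimal set of links, list $D$ as $d_0=1,d_1,\dots,d_n$ so that $d_j=d_{p(j)}t_j$ with $p(j)<j$, $t_j\in S$ and $\sum_j\ell(t_j)\le\eps|F_i|$. If $\rho_d(P)\subseteq Kg$, then $\rho_{dt}(P)\subseteq\rho_t(K)\rho_t(g)$, and this set is covered by at most $e^{\ell(t)}$ right translates of $K$. By induction along the list, $K$ is a union of at most $e^{\eps|F_i|}$ sets that are $(D,K)$-small. Since $F_i\subseteq DR$, these sets are $(F_i,W)$-small for the compact set $W=\bigcup_{r\in R}\rho_r(K)$, which does not depend on $i$. Additivity follows from Theorem~\ref{t:tight}.
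\end{proof}

\subsection{Three combinatorial lemmas}

Links in a monoid are directed, so joining the pieces of a skeleton requires some care.

\begin{lemma}\label{l:glue}
Let $R\in\Pf(S)$, let $T\subseteq S$ be finite and non-empty, and let $A,A'\subseteq D\subseteq F\subseteq DR$ with $F$ finite. If $A'$ is a $T$-source of $F$, then
\[
w_\ell(D|A')\le w_\ell(D|A)+|A|\,\big(2\ell(R)+\ell(T)\big).
\]
\end{lemma}
\begin{proof}
We may assume that $w_\ell(D|A)$ is finite. Start from a set of links that realizes it. Let $D'$ be the set of points reachable from $A'$ along the current links. We show that, if $D'\ne D$, then adding one link of length at most $2\ell(R)+\ell(T)$ makes a new point of $A$ reachable from $A'$. This can happen at most $|A|$ times, so the lemma follows.

Write $x\preceq y$ if $y\in xS$. Choose $d\in D\setminus D'$ minimal for this preorder, meaning that $e\in D\setminus D'$ and $e\preceq d$ imply $d\preceq e$. Take a path $x_0,\dots,x_n=d$ in $F$ with $x_0\in A'$ and $x_j=x_{j-1}t_j$, $t_j\in T$. Write $x_j=d_jr_j$ with $d_j\in D$ and $r_j\in R$, choosing $d_0=x_0$ and $d_n=d$.

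Let $j\ge1$ be the first index with $d_j\notin D'$. Since $d_j\preceq x_j\preceq d$, minimality gives $d\preceq d_j$. Thus $x_j\preceq d_j$, so $r_j$ is a unit and
\[
d_j=d_{j-1}\,r_{j-1}t_jr_j^{-1}.
\]
Add the link $(d_{j-1},d_j)$, whose length is at most $2\ell(R)+\ell(T)$.

The original links contain a path from some $a\in A$ to $d_j$. We have $a\notin D'$ because $d_j\notin D'$. As $a\preceq d_j\preceq d$, minimality gives $d\preceq a$, and so $d_j\preceq a$. Hence every step of that path is a multiplication by a unit, and the path can be traversed backwards. So $a$ is now reachable from $A'$.
\end{proof}

Part (2) of the next lemma is the classical bound for dominating sets \cite[Chapter~1]{AS}.

\begin{lemma}\label{l:dom}
Let $F,R,T\in\Pf(S)$ and $k=|R|$.
\begin{enumerate}[\rm(1)]
\item If $\langle T\rangle$ is infinite, then $\partial_TF$ is a $T$-source of $F$.
\item There is $D\subseteq F$ with $F\subseteq DR$ and $|D|\le\frac{1+\log k}{k}|F|+|\partial_RF|$.
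\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $P$ be the set of points of $F$ that no $T$-path in $F$ reaches from $\partial_TF$. If $x\in P$ and $t\in T$, then $x=yt$ for some $y\in F$, and necessarily $y\in P$. So $P\subseteq Pt$, and $P=Pt$ by finiteness. Hence $P\langle T\rangle=P$, which forces $P=\emptyset$.

(2) Form $D_0$ by selecting each point of $F$ independently with probability $p=(\log k)/k$, and let $D=D_0\cup(F\setminus D_0R)$. A point of $F\setminus\partial_RF$ lies in $yR$ for $k$ distinct $y\in F$, so it lies outside $D_0R$ with probability $(1-p)^k\le1/k$. The expected size of $D$ therefore satisfies the bound.
\end{proof}

The following growth estimate is a standard consequence of the Morse--Hedlund theorem.

\begin{lemma}\label{l:growth}
If $T\in\Pf(S)$ and $\Gamma_T$ is not virtually cyclic, there is $c>0$ with $|T^r|\ge cr^2$ for all $r\geq1$.
\end{lemma}
\begin{proof}
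The monoid $\langle T\rangle$ is infinite, since a finite cancellative monoid is a group. Represent each of its elements by the lexicographically first of its shortest words over $T$. Subwords of such normal forms are again normal forms. By K\"onig's lemma, there is an infinite word all of whose finite subwords are normal forms. If it is not eventually periodic, it has at least $n+1$ subwords of each length $n$ by~\cite{MH}, and we are done.

Otherwise, a period represents an element $z\in T^p$ of infinite order, and $z^\Z$ has infinite index in $\Gamma_T$. The number of cosets $z^\Z g$ that meet $T^n$ increases strictly with $n$. Indeed, if it did not, a finite set of cosets would be stable under right multiplication by $T$, and hence by $\Gamma_T$. So $T^n$ meets at least $n+1$ cosets, and $T^{(p+1)n}\supseteq\{1,z,\dots,z^n\}T^n$ has at least $(n+1)^2$ elements.
\end{proof}

\subsection{Proof of the Topological Addition Theorem}

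In the next proposition $R$ does not depend on $T$. This uniformity is needed in \S\ref{s:class}.

\begin{proposition}\label{p:skel}
Let $T_0\in\Pf(S)$ be such that $\Gamma_{T_0}$ is not virtually cyclic. For every length function $\ell$ and every $\eps>0$ there is $R\in\Pf(S)$ with the following property:
\begin{enumerate}
\item[$(*)$] if $T\supseteq T_0$ is a finite subset of $S$ and $\{F_i\}$ is a F\o lner net for $\langle T\rangle$ consisting of $T$-connected sets, then $F_i$ has an $(\ell,\eps,R)$-skeleton for all large $i$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{l:growth}, we can choose $r$ such that $R=T_0^r$ and $k=|R|$ satisfy
\[
(2r+1)\,\ell(T_0)\,\frac{1+\log k}{k}<\eps.
\]
Let $F=F_i$ and $A=\partial_{T_0}F$, so that $|A|=o(|F|)$. By Lemma~\ref{l:dom}, $A$ is a $T_0$-source of $F$, and there is $D$ with
\[
A\cup\{1\}\subseteq D\subseteq F\subseteq DR,\qquad |D|\le\frac{1+\log k}{k}|F|+o(|F|).
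\]
Apply Lemma~\ref{l:glue} twice, passing from $D$ to the $T_0$-source $A$, and then from $A$ to the $T$-source $\{1\}$. Since $\ell(R)\le r\ell(T_0)$, we get
\[
w_\ell(D|\{1\})\le|D|(2r+1)\ell(T_0)+|A|\big(2\ell(R)+\ell(T)\big).
\]
This is at most $\eps|F|$ for all large $i$.
\end{proof}

\begin{proof}[\bf Proof of the Topological Addition Theorem]
Case (a) is part of Theorem~\ref{t:tight}, and case (b) is Theorem~\ref{t:N}. In case (c) we may assume that $1\in T$. Proposition~\ref{p:skel} with $T_0=T$ shows that $\s$ is well connected. So $\rho$ is tight along $\s$ by Proposition~\ref{p:well}, and Theorem~\ref{t:tight} gives both $\ATt$ and the final assertion.
\end{proof}

\begin{example}\label{ex:nets}
Neither connectedness nor the condition on $\Gamma$ can be removed from (c). In both examples $G=\R^2$ and $H=\R\times\{0\}$.
\begin{enumerate}[(1)]
\item Let $S=\Z^d$ or $\N^d$ act by $\rho_s(x,y)=(x+s_1y,y)$, and let $F_n=\{0,\dots,n-1\}^d\cup\{(2^{n^d},0,\dots,0)\}$. The actions on $H$ and $G/H$ are trivial. But $|y|\le2^{1-n^d}$ on $C_{F_n}([-1,1]^2)$, so $\htop(\rho,\s)\ge\log2$.
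\item Let $S=\Z$ act by the powers of $\mathrm{diag}(2,1/2)$. Let $F_n=\{0,\dots,n\}$ for even $n$ and $F_n=\{-n,\dots,0\}$ for odd $n$. Then all three entropies equal $\log2$.
\end{enumerate}
\end{example}

\section{The Classification Theorem}\label{s:class}

We construct additive nets in \S\ref{ss:exist}, and show in \S\ref{ss:counter} that none exist in the excluded cases.

\subsection{Existence of additive F\o lner nets}\label{ss:exist}

We use the following observation twice. If $T\subseteq S$ and a subgroup $Z$ has finite index in $\Gamma_T$, then the cosets $Zg$ in $\Gamma_T$ have a set of representatives $R$ with $1\in R\subseteq\langle T\rangle$. Indeed, the permutations of this finite set of cosets induced by $\langle T\rangle$ form a group, which is the group induced by $\Gamma_T$.

\begin{proposition}\label{p:cyclic}
If $\Gamma$ is virtually cyclic, then $S$ has an additive F\o lner sequence.
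\end{proposition}
\begin{proof}
There is $z\in S$ of infinite order, since otherwise $S=\Gamma$ would be a virtually cyclic torsion group, hence finite. Let $R\in\Pf(S)$ represent the cosets $z^\Z g$ in $\Gamma$, and put $F_n=\{1,z,\dots,z^{n-1}\}R$. For $r\in R$ and $t\in S$ we have $rt=z^cr'$ for some $c\in\Z$ and $r'\in R$. So $|F_nt\setminus F_n|$ is bounded in $n$, and $\s=\{F_n\}$ is a F\o lner sequence with $|F_n|=n|R|$.

For every $A\subseteq G$ we have $C_{F_n}(A)=\bigcap_{j<n}\rho_z^{-j}(C_R(A))$. As $U$ runs over $\UU(G)$, the sets $C_R(U)$, $C_R(U)\cap H$ and $\pi(C_R(UH))$ form local bases at the base points of $G$, $H$ and $G/H$. Hence each of the three entropies along $\s$ is $1/|R|$ times the corresponding entropy of the endomorphism $\rho_z$. Now apply Theorem~\ref{t:N}.
\end{proof}

\begin{proposition}\label{p:exist}
Suppose that $S$ has connected F\o lner sets, that $\Gamma$ is not virtually cyclic, and that $S$ is not a countable locally finite group. Then $S$ has a well connected F\o lner net.
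\end{proposition}
\begin{proof}
It suffices to assign a set $R(\ell,\eps)\in\Pf(S)$ to each pair $(\ell,\eps)$ so that the following holds:
\begin{enumerate}
\item[$(**)$] for every $B\in\Pf(S)$, every $\delta>0$ and every finite set $\Lambda$ of pairs, some $F\in\Pf(S)$ satisfies $|FB\setminus F|\le\delta|F|$ and has an $(\ell,\eps,R(\ell,\eps))$-skeleton for each $(\ell,\eps)\in\Lambda$.
\end{enumerate}
Such sets $F$, indexed by the triples $(B,\delta,\Lambda)$, form the required net. There are three cases.

\smallskip\noindent
\emph{Case 1: some $\Gamma_{T_0}$ with $T_0\in\Pf(S)$ is not virtually cyclic.} Take $R(\ell,\eps)$ from Proposition~\ref{p:skel}. Given $B$, choose a finite $T\supseteq B\cup T_0$ such that $\langle T\rangle$ has a F\o lner sequence of $T$-connected sets. A late enough term satisfies $(**)$.

\smallskip\noindent
\emph{Case 2: every $\Gamma_T$ with $T$ finite is virtually cyclic, and some $z\in S$ has infinite order.} The index of $z^\Z$ is infinite in $\Gamma$, and finite in each such $\Gamma_T$ containing $z$. Given $(\ell,\eps)$, we can therefore choose $T_0\in\Pf(S)$ containing $z$ with
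\[
k=[\Gamma_{T_0}:z^\Z]>\ell(z)/\eps.
\]
Let $R=R(\ell,\eps)$ represent the cosets $z^\Z g$ in $\Gamma_{T_0}$, with $1\in R\subseteq\langle T_0\rangle$. We check property $(*)$ of Proposition~\ref{p:skel}. Then $(**)$ follows as in Case~1, with $T$ containing $B$ and the finitely many sets $T_0$ attached to $\Lambda$.

Let $\Delta$ be the union of the sets $gz^\Z$, where $g$ runs over representatives of the cosets $g\Gamma_{T_0}$ in $\Gamma$. Then $\Delta z=\Delta$, and $\Gamma$ is the disjoint union of the sets $\Delta r$, $r\in R$. For $F=F_i$ as in $(*)$, put
\[
A=\{1\}\cup\partial_{R\cup\{z\}}F,\qquad D=A\cup(F\cap\Delta).
\]
If $x\in F\setminus A$ and $x=yr$ with $y\in\Delta$ and $r\in R$, then $y\in F$. Thus $F\subseteq DR$. If $x\in D\setminus A$, then $xz^{-1}\in D$. Since $z$ has infinite order, the links $(xz^{-1},x)$ for $x\in D\setminus A$ lead from $A$ to every point of $D$. Their number is at most $|F\cap\Delta|\le|FR|/k$. Lemma~\ref{l:glue} gives
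\[
w_\ell(D|\{1\})\le\frac{\ell(z)}{k}|FR|+|A|\big(2\ell(R)+\ell(T)\big)=\frac{\ell(z)}k|F|+o(|F|),
\]
and $(*)$ follows.

\smallskip\noindent
\emph{Case 3: neither of the above.} Then $S$ is a torsion group whose finitely generated subgroups are virtually cyclic. So $S$ is locally finite, and it is uncountable by hypothesis. Hence every function $S\to[0,\infty)$ is bounded on some infinite set.

Given $(\ell,\eps)$, choose $C$ and an infinite set $\Sigma\ni1$ on which $\ell\le C$. Let $R(\ell,\eps)\subseteq\Sigma$ contain $1$ and have $k$ elements, where $3C(3+\log k)/k\le\eps/3$.

Now fix $B$ and finitely many pairs $(\ell_j,\eps_j)$, with associated data $C_j,\Sigma_j,R_j,k_j$. Make the following choices in order.
\begin{itemize}
\item Take $C'$ and an infinite set $\Sigma'$ on which $\sum_j\ell_j\le C'$.
\item Take finite sets $T_j\subseteq\Sigma_j$ with $|T_j|\ge k_j$ and $(2C_j+C')/|T_j|\le\eps_j/3$.
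\item Put $B'=B\cup\bigcup_j(R_j\cup T_j)$, and take $C''\ge C'$ with $\ell_j(B')\le C''$ for all $j$.
\item Take a finite $T'\subseteq\Sigma'$ with $|T'|\ge k_j$ and $(2C_j+C'')/|T'|\le\eps_j/3$ for all $j$.
\end{itemize}
Let $F$ be the finite subgroup generated by $T=B'\cup T'$. Then $FB=F$, and $F$ is $T$-connected.

Fix $j$. Let $A_1$ and $A_2$ be sets of representatives, containing $1$, of the left cosets in $F$ of the finite groups $\langle T_j\rangle$ and $\langle T'\rangle$. They are a $T_j$-source and a $T'$-source of $F$, of sizes at most $|F|/|T_j|$ and $|F|/|T'|$. By Lemma~\ref{l:dom}(2), there is $D$ with $A_1\cup A_2\subseteq D\subseteq F\subseteq DR_j$ and $|D|\le(3+\log k_j)|F|/k_j$. Apply Lemma~\ref{l:glue} three times, passing from $D$ to $A_1$, then to $A_2$, then to $\{1\}$:
\[
w_{\ell_j}(D|\{1\})\le3C_j|D|+(2C_j+C')|A_1|+(2C_j+C'')|A_2|\le\eps_j|F|.
\]
This proves $(**)$.
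\end{proof}

\subsection{Counterexamples and proof of the Classification Theorem}\label{ss:counter}

\begin{lemma}\label{l:counter}
Let the group $S$ be the union of a chain of subgroups $\{1\}=S_0\subsetneq S_1\subsetneq\cdots$, and let $r_0,r_1,\dots$ be positive integers. There are a right action $\rho$ of $S$ on a locally compact Abelian group $G$, a compact open subgroup $U$, and a continuous homomorphism $\sigma$ from $G$ to a profinite group $Q$, such that:
\begin{enumerate}[\rm(1)]
\item $\sigma\circ\rho_s=\sigma$ for all $s\in S$, and $\sigma$ maps $U$ isomorphically onto $Q$;
\item $[U:C_F(U)]\ge2^{r_n}$ whenever $F\in\Pf(S)$ and $F\not\subseteq S_n$.
\end{enumerate}
For $H=\ker\sigma$, one has $\htop(\rho_H,\s)=\htop(\rho_{G/H},\s)=0$ along every F\o lner net $\s$.
\end{lemma}
\begin{proof}
Let $M_n$ be the discrete $\FF$-vector space whose basis is the set of cosets $S_ns$, with $S$ acting by right multiplication. Let $e_n$ be the basis vector $S_n$, and put $U_n=(\FF e_n)^{r_n}\subseteq M_n^{r_n}$. Define
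\[
G=\Big\{(x_n)\in\prod_nM_n^{r_n}:x_n\in U_n\text{ for almost all }n\Big\},
\]
topologized so that $U=\prod_nU_n$, with the product topology, is open. An element of $S_m$ fixes the open subgroup $\prod_{n\ge m}U_n$ pointwise. So the coordinatewise action preserves $G$ and is continuous.

Summing the coefficients in each copy of $M_n$ defines a map $\sigma\colon G\to Q=\prod_n\FF^{r_n}$ that satisfies (1). If $s\notin S_n$ and both $x$ and $\rho_s(x)$ lie in $U$, then $x_n=0$. This gives (2). Finally, by (1), $H$ is discrete and the action on $G/H$ is trivial.
\end{proof}

\begin{proof}[\bf Proof of the Classification Theorem]
Clearly (1) implies (2). Propositions~\ref{p:cyclic}, \ref{p:exist} and~\ref{p:well} show that (3) implies (1).

To see that (2) implies (3), let $S$ be a countable locally finite group. Apply Lemma~\ref{l:counter} with finite groups $S_n$ and $r_n=|S_{n+1}|^2$. If $F\neq\{1\}$ and $n$ is the largest index with $F\not\subseteq S_n$, then $r_n\ge|F|^2$. Therefore
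\begin{equation}\label{e:square}
[U:C_F(U)]\ge2^{|F|^2-1}\qquad\text{for all }F\in\Pf(S).
\end{equation}
So along every F\o lner net the left side of $\ATt$ is $\infty$ and the right side is $0$.

Now let $S$ be any infinite amenable group. If $S$ is finitely generated, it has an additive F\o lner sequence, either by Proposition~\ref{p:cyclic}, or by Lemma~\ref{l:class} and case (c) of the Topological Addition Theorem.

Suppose instead that $S$ is not finitely generated, and let $\s=\{F_i\}_{i\in\N}$ be a F\o lner sequence. If $F_i$ lies in a subgroup that does not contain $t$, then $F_it\cap F_i=\emptyset$. So each proper subgroup contains $F_i$ for only finitely many $i$. In particular $S$ is countable, and it is the union of a chain of finitely generated subgroups $S_n$ as in Lemma~\ref{l:counter}. Choose $r_n\ge|F_i|^2$ for each of the finitely many $i$ with $F_i\subseteq S_{n+1}$. As before, $\htop(\rho,\s)=\infty$, so $\s$ is not additive.
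\end{proof}

\begin{example}\label{ex:monoid}
There is a cancellative right amenable monoid that is not a group and has no additive F\o lner net. Let $S=\FF[x]\times\N$ with the product
\[
(a,m)(c,n)=(a+x^mc,\ m+n).
\]
It is cancellative, and the sets $\{(c,n):n<k,\ \deg c<2k\}$ form a F\o lner sequence. Its group of units $L=\FF[x]\times\{0\}$ is countable and locally finite. Put $\Omega=\{(c,n):\deg c<n\}$, where $\deg0=-\infty$. Each element of $S$ is uniquely of the form $\omega u$ with $\omega\in\Omega$ and $u\in L$. For each $s\in S$, we have $s\omega\in\Omega$ for almost all $\omega\in\Omega$.

Let $(G,\rho,U,\sigma,Q)$ be the data constructed for the group $L$ in the proof above, so that \eqref{e:square} holds. Let $G'$ be the group of maps $y\colon S\to G$ such that $y(su)=\rho_u(y(s))$ for all $s\in S$ and $u\in L$, and $y(\omega)\in U$ for almost all $\omega\in\Omega$. Topologize it so that $U'=\{y:y(\Omega)\subseteq U\}\cong U^\Omega$ is compact and open. The formula $(\rho'_sy)(t)=y(st)$ defines a right action of $S$ on $G'$. Each $\rho'_s$ is continuous, because it maps an open subgroup of $U'$ continuously into $U'$. The homomorphism $y\mapsto\sigma\circ y$ has discrete kernel $H'$, and it identifies $G'/H'$ with $Q^{S/L}$ under the shift action.

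Let $\s$ be any F\o lner net, and let $m_i$ be the number of cosets $\omega L$ that meet $F_i$. For every finite subgroup $L_0\le L$ we have $m_i|L_0|\le|F_iL_0|=|F_i|+o(|F_i|)$. So $m_i=o(|F_i|)$. A basic neighborhood in $Q^{S/L}$ requires the coordinates $bL$, for $b$ in a finite set $B$, to lie in an open subgroup $Q_0$. The set obtained from it by applying $C_{F_i}$ has index at most $[Q:Q_0]^{m_i+|F_iB\setminus F_i|}$. Thus the entropies on $H'$ and on $G'/H'$ are both $0$.

On the other hand, put $F_{i,\omega}=\{u\in L:\omega u\in F_i\}$. If $y\in C_{F_i}(U')$, then $y(\omega)\in C_{F_{i,\omega}\cup\{1\}}(U)$ for all $\omega\in\Omega$. By \eqref{e:square} and the Cauchy--Schwarz inequality,
\[
\log_2[U':C_{F_i}(U')]\ge\sum_{\omega\in\Omega}|F_{i,\omega}|^2-m_i\ge\frac{|F_i|^2}{m_i}-m_i.
\]
Hence $\htop(\rho',\s)=\infty$.
\end{example}

The monoid in this example is not finitely generated.

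\begin{question}
Does every infinite finitely generated cancellative right amenable monoid have an additive F\o lner sequence?
\end{question}

\section{Proof of the Bridge Theorem and the Algebraic Addition Theorem}\label{s:bridge}

Let $\lambda$ be a left action on a locally compact Abelian group $X$. Put $G=X^\wedge$ and $\rho=\lambda^\wedge$, so that $\rho_s(\chi)=\chi\circ\lambda_s$. Normalize the Haar measures $m$ on $X$ and $\mu$ on $G$ so that the Plancherel formula holds (see \cite[Chapter~4]{Fo}). For $K\in\UU(X)$, write $T_F(K)=\sum_{s\in F}\lambda_s(K)$. The following estimates hold for each finite set separately, and they use neither amenability nor cancellation.

\begin{proposition}\label{p:bridge}
Let $\eps>0$.
\begin{enumerate}[\rm(1)]
\item For each $K\in\UU(X)$ there is $U\in\UU(G)$ with $m(T_F(K))\,\mu(C_F(U))\le e^{2\eps|F|}$ for all $F\in\Pf(S)$.
\item For each $U\in\UU(G)$ there is $K\in\UU(X)$ with $m(T_F(K))\,\mu(C_F(U))\ge e^{-2\eps|F|}$ for all $F\in\Pf(S)$.
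\end{enumerate}
\end{proposition}
\begin{proof}
Let $\beta$ be a probability measure on $X$ with bounded density, and let $\beta_F$ be the convolution of the image measures $(\lambda_s)_*\beta$, $s\in F$. These images may be singular, but one of them is $\beta$ itself, because $1\in F$. So $\beta_F$ has a bounded density $p_F$. Its Fourier transform is $\prod_{s\in F}\widehat\beta\circ\rho_s$, and therefore
\begin{equation}\label{e:planch}
\|p_F\|_2^2=\int_G\prod_{s\in F}\big|\widehat\beta(\rho_s(\chi))\big|^2\,d\mu(\chi).
\end{equation}

(1) There is a finite set $A$ with $K+K\subseteq K+A$. So the $n$-fold sum of $K$ has measure at most $n^{|A|}m(K)$. Hence one of these sums, say $B$, satisfies $m(B+K)\le e^\eps m(B)$. Let $\beta$ and $\beta'$ be the normalized restrictions of $m$ to $B$ and to $B+K$. Then $\delta_k*\beta\le e^\eps\beta'$ for all $k\in K$. Taking images and convolving, we get
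\[
\delta_x*\beta_F\le e^{\eps|F|}\beta'_F\qquad\text{for all }x\in T_F(K).
\]
For such $x$,
\[
\|p_F\|_2^2=\int_Xp_F(y-x)\,d(\delta_x*\beta_F)(y)\le e^{\eps|F|}\int_Xp_F(y-x)\,d\beta'_F(y).
\]
Integrating over $x\in T_F(K)$ gives $m(T_F(K))\|p_F\|_2^2\le e^{\eps|F|}$. Choose $U\in\UU(G)$ on which $|\widehat\beta|^2\ge e^{-\eps}$. Then \eqref{e:planch} gives $\|p_F\|_2^2\ge e^{-\eps|F|}\mu(C_F(U))$, and (1) follows.

(2) Take $V\in\UU(G)$ with $V^2\subseteq U$, and let $f$ be the inverse Fourier transform of the characteristic function $1_V$. Then $f$ is real and bounded, and $\|f\|_2^2=\mu(V)$. Let $\beta$ be the probability measure with density $f^2/\mu(V)$. Its transform $\widehat\beta=(1_V*1_V)/\mu(V)$ satisfies $0\le\widehat\beta\le1_U$. So $\|p_F\|_2^2\le\mu(C_F(U))$ by \eqref{e:planch}.

Choose $K\in\UU(X)$ with $\beta(K)\ge e^{-\eps}$. Then $\beta_F(T_F(K))\ge\beta(K)^{|F|}\ge e^{-\eps|F|}$. By the Cauchy--Schwarz inequality,
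\[
e^{-2\eps|F|}\le\beta_F(T_F(K))^2\le m(T_F(K))\,\|p_F\|_2^2\le m(T_F(K))\,\mu(C_F(U)).\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of the Bridge Theorem]
Apply Proposition~\ref{p:bridge} to $F=F_i$, take logarithms and divide by $|F_i|$. Part (1) gives $\halg(\lambda,\s)\le\htop(\rho,\s)+2\eps$, and part (2) gives $\htop(\rho,\s)\le\halg(\lambda,\s)+2\eps$. Let $\eps\to0$.
\end{proof}

\begin{proof}[\bf Proof of the Algebraic Addition Theorem]
The annihilator $H=Y^\perp$ is a closed invariant subgroup of $G$, and it is compact if $Y$ is open. So $\ATt$ holds under either hypothesis. By Pontryagin duality, $\rho_H$ is conjugate to $(\lambda_{X/Y})^\wedge$ and $\rho_{G/H}$ is conjugate to $(\lambda_Y)^\wedge$. Applying the Bridge Theorem to each of the three terms turns $\ATt$ into $\ATa$. The statement about endomorphisms follows because the standard F\o lner sequence of $\N$ is additive, by Theorem~\ref{t:N}.
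\end{proof}

The same duality shows that condition (2) of the Classification Theorem is equivalent to the existence of a F\o lner net along which $\ATa$ holds for all $X$, $\lambda$ and $Y$. So the classification also applies to the algebraic entropy.

\end{document}
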